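\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Mb}{\overline{M}}

\title{On the categorification of the arrow polynomial:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Dye, Kauffman and Manturov that categorifies the arrow polynomial. One inequality, concerning a single edge of the Khovanov cube, replaces their analysis of labelled atoms. The statement needs one correction: the labels in its multiple grading must be counted modulo $2$. We show that the theorem is false as printed, and that no finer way of counting the labels makes it true. The proof yields a grading whose Euler characteristic determines the whole arrow polynomial, and it also works over the integers.
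\end{abstract}

\section{Introduction}

This paper gives a short construction of a homology theory for virtual links that categorifies the {\it arrow polynomial} of Dye and Kauffman \cite{DK,Ka} and Miyazawa \cite{Miy}. For an oriented virtual link diagram $K$ this polynomial is
\begin{equation}
\langle K\rangle_{A}=\sum_{S}A^{\alpha(S)-\beta(S)}(-A^{2}-A^{-2})^{\gamma(S)-1}\prod_{c\in S}K_{n(c)} .
\label{arrow}
\end{equation}
Here the state $S$ has $\alpha(S)$ smoothings of type $A$, $\beta(S)$ smoothings of type $B$ and $\gamma(S)$ circles. The integer $n(c)\ge 0$ is the {\it arrow number} of the circle $c$, and $K_{0}=1$.
\bigbreak

Dye, Kauffman and Manturov \cite{DKM} consider any labelling of state circles that satisfies three axioms modelled on arrow numbers. They derive from it a {\it vector grading} and a {\it multiple grading}, and keep the part $\partial'$ of the Khovanov differential that preserves both. Their main theorem \cite[Theorem 4]{DKM} asserts that, over $\Z_{2}$, the map $\partial'$ has square zero and its homology is invariant under Reidemeister moves. Their argument runs through the $2$-faces of the cube and the possible labels on each.
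\bigbreak

We look at one edge of the cube instead. In every term of the Khovanov differential, the three circles involved change $\#X-\#1$ by $+1$, $+1$ and $-1$. It never happens that exactly one of the three has a non-zero label. So $\#X-\#1$, counted over the circles with non-zero label, cannot decrease. This gives a filtration, and $\partial'$ is the associated graded differential.
\bigbreak

The printed statement cannot be proved word for word, because it is false. Its multiple grading is the collection of non-zero labels of a state. Whether this is read as a set or as a multiset, $(\partial')^{2}\neq 0$ for a diagram with four classical crossings (Section \ref{multi}). We prove the theorem under its original hypotheses, with its original vector grading, and with multiplicities in the multiple grading taken modulo $2$ (Theorem \ref{main}). This is the finest function of the multiset of labels for which the statement holds (Theorem \ref{sharp}). The corrected theory still recovers the arrow polynomial and bounds the virtual crossing number. The same proof gives the dotted categorification \cite[Theorem 3]{DKM}, and also the integral theory asked for in \cite[Section 8]{DKM}.
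\bigbreak

Several ingredients come from earlier work. Filtering the Khovanov complex by a count over distinguished circles is the method of Manturov \cite{AddGr} for dottings, which is recalled in \cite{DKM}, and of Roberts \cite{Ro} for the annulus. In both cases the distinction is additive modulo $2$, which ours is not. Filtrations of this kind for planar surfaces appear in the work of Winkeler \cite{Wi} and of Li, Xie and Zhang \cite{LXZ}. Our finest grading is that of Asaeda, Przytycki and Sikora \cite{APS} and of Manturov and Nikonov \cite{MN}, with labels in place of homotopy classes. Modulo $2$ our partial differentials have the same form as theirs; both papers check face by face that the square is zero. The invariance proof is the cancellation argument of Khovanov and Bar-Natan \cite{Kh,BN,Fast}, which we write out in full.

\section{The arrow polynomial and arrow numbers}
\label{arrows}

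The facts in this section are known; compare \cite{DK,Miy,Mil}. Draw each classical crossing with both strands pointing up. Its {\it oriented} smoothing consists of two vertical arcs. Its {\it disoriented} smoothing consists of a cap $\wedge$ below and a cup $\vee$ above, each with a cusp. The oriented smoothing has type $A$ at a positive crossing and type $B$ at a negative one. Two consecutive cusps on a state circle $c$ cancel when their acute angles lie on the same side of $c$. After all cancellations, $2n(c)$ cusps remain.
\bigbreak

Choose a direction on $c$. Give a cusp the sign $+1$ if it is traversed from left to right in the above picture, and $-1$ otherwise. Let $a(c)$ be the sum of the signs. Caps and cups alternate along $c$, being the sinks and sources of the orientation of $K$. A positive cap has its angle on the traveller's right, and a positive cup has it on the left. Hence consecutive cusps cancel exactly when their signs differ, and
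\begin{equation}
n(c)=|a(c)|/2. \label{signed}
\end{equation}

Number the regions of the plane cut out by $K$ so that the number rises by one when an edge is crossed from its left to its right (the Alexander numbering). Give each edge the number of the region on its left. At a crossing, the two left edges have some number $k$ and the two right edges have $k+1$. Therefore:

\begin{itemize}
\item[(N)] Along a directed state circle, the edge number changes at each cusp by the sign of that cusp, at each passage through a virtual crossing by $\pm1$, and nowhere else.
\end{itemize}

\section{The Khovanov complex of a virtual diagram}

An {\it enhanced state} $s$ is a state with a {\it mark}, $1$ or $X$, on each circle. Put $\varepsilon(c)=+1$ if $c$ is marked $X$ and $\varepsilon(c)=-1$ if it is marked $1$. The space $[[K]]$ has the enhanced states as a basis over $\Z_{2}$. Its homological and quantum gradings are
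$$i(s)=\beta(s),\qquad j(s)=i(s)-\sum_{c}\varepsilon(c).$$
Invariance is always understood after the usual shifts of $i$ by $-n_{-}$ and of $j$ by $n_{+}-2n_{-}$, where $n_{\pm}$ count the positive and negative crossings.
\bigbreak

Changing one smoothing from $A$ to $B$ is a {\it bifurcation} of type $2\to1$, $1\to2$ or $1\to1$, according to the numbers of circles involved. Its partial differential is, respectively, the multiplication $m$ of $V=\Z_{2}[X]/(X^{2})$, the comultiplication
$$\Delta(1)=1\otimes X+X\otimes 1,\qquad \Delta(X)=X\otimes X,$$
or zero. All other circles keep their marks. The sum $\partial$ of the partial differentials raises $i$ by one and preserves $j$.

\begin{thm}[\cite{Kh,Man}]
$\partial^{2}=0$. \label{kh}
\end{thm}

This is also the starting point of \cite{DKM}, and the reason for it is brief. The two routes round a $2$-face of the cube trace out the same surface. If it is orientable, they give the same map, because $V$ is a commutative Frobenius algebra. If it is not, each route either contains a $1\to1$ bifurcation or splits a circle and merges the halves again. Both routes then vanish, since $m\Delta=0$.
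\bigbreak

We call $s\to s'$ a {\it term} of $\partial$ if $s'$ occurs in $\partial s$. For a function $f$ on enhanced states, $\partial_{f}$ denotes the map made of the terms with $f(s')=f(s)$.

\section{$\Z_{2}$-categorification from integer labellings}

\subsection{Setup and statement}

Suppose that every circle $c$ of every state has an integer {\it label} $n(c)\geq0$. The {\it integer labelling conditions} of \cite{DKM} are as follows.

\begin{enumerate}
\item If the two circles on one side of a $2\to1$ or $1\to2$ bifurcation have labels $p$ and $q$, then the circle on the other side has label $p+q$ or $|p-q|$.
\item In corresponding states on the two sides of a generalised Reidemeister move, corresponding circles have equal labels.
\item A small circle of a classical Reidemeister move has label $0$.
\end{enumerate}

\noindent States correspond when they agree outside the disc of the move and join its boundary points in the same way inside. A {\it small circle} is a circle contained in that disc.
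\bigbreak

Call a circle {\it non-trivial} if its label is not zero. Let $e_{1},e_{2},\dots$ be a basis of a free abelian group. For $p=2^{k-1}l$ with $l$ odd, put $k(p)=k$. Summing over the non-trivial circles of $s$, define
$$g(s)=\sum\varepsilon(c),\qquad v(s)=\sum\varepsilon(c)\,e_{k(n(c))},\qquad w(s)=\sum\varepsilon(c)\,e_{n(c)} .$$
The middle one is the {\it vector grading} of \cite{DKM}. Let $M(s)$ be the multiset of non-zero labels of $s$. Our {\it multiple grading} $\Mb(s)$ is the set of labels that occur in $M(s)$ an odd number of times. Thus $\Mb$ is $w$ modulo $2$, while $w$ determines $v$, and $v$ determines $g$.

\begin{thm}
For any labelling that satisfies the integer labelling conditions, the map $\partial'=\partial_{(v,\Mb)}$ has square zero, and the homology of $([[K]],\partial')$ is invariant under the generalised Reidemeister moves. Moreover $\partial'=\partial_{g}=\partial_{v}=\partial_{w}$, and the invariance respects the gradings $i$, $j$ and $w$, hence also $v$ and $\Mb$.
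\label{main}
\end{thm}

We first check that the theorem applies to arrow numbers. In a $2\to1$ or $1\to2$ bifurcation, direct the single circle $c$, and direct the other two circles $c_{1},c_{2}$ to agree with it away from the crossing. The four ends of the crossing then point alternately in and out, so its cap and cup have opposite signs. Hence $a(c)=a(c_{1})+a(c_{2})$, and (\ref{signed}) gives condition 1. The disc of a classical move contains no virtual crossings. By (N), the sum of signs along an arc in the disc depends only on its endpoints, and the sum along a small circle is zero. The remaining moves do not affect cusps. This gives conditions 2 and 3.

\subsection{Proof of Theorem \ref{main}}

{\bf Part 1. The square of the differential is zero.}

\begin{lm}
Every term $s\to s'$ of $\partial$ has $g(s')\geq g(s)$. If equality holds, then $w(s')=w(s)$.
\label{edge}
\end{lm}

\begin{proof}
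Three circles take part in the term. Let the {\it contribution} of such a circle be $\varepsilon(c)$ if it belongs to $s'$, and $-\varepsilon(c)$ if it belongs to $s$. Since $i$ rises by one and $j$ is preserved, the contributions add up to $1$. So they are $+1,+1,-1$ in some order. The difference $g(s')-g(s)$ is the sum of the contributions of the non-trivial circles.

If all three circles are non-trivial, then $g$ rises by $1$. Otherwise one label is zero, and by condition 1 the other two have a common value $p$. If $p=0$, then neither $g$ nor $w$ changes. If $p\neq0$, then $g$ changes by $\delta$ and $w$ by $\delta e_{p}$, where $\delta\in\{0,2\}$ is the sum of two contributions.
\end{proof}

By the lemma, a term preserves $g$ if and only if it preserves $w$. Each of $v$ and $(v,\Mb)$ is determined by $w$ and determines $g$. Hence $\partial'=\partial_{g}=\partial_{v}=\partial_{w}$. As no term lowers $g$, a composite of two terms preserves $g$ only when both terms do. So $(\partial')^{2}$ is the $g$-preserving part of $\partial^{2}$, which is zero.
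\bigbreak

\noindent{\bf Part 2. The homology is invariant.}

We use Gaussian elimination \cite{Fast} in the following form.

\begin{lm}
Let $(C,d)$ be a complex, with $C=P\oplus Q\oplus R$ as a graded module. If the component $\varphi=d_{P\to Q}$ is an isomorphism, then $C$ has the same graded homology as $R$ with the differential
$$d_{R\to R}-d_{P\to R}\,\varphi^{-1}\,d_{R\to Q}.$$
\label{gauss}
\end{lm}

\begin{proof}
We have $C=P\oplus dP\oplus R$, and $P\oplus dP$ is an acyclic subcomplex. For $r\in R$ put $x=\varphi^{-1}d_{R\to Q}r$. Then $dr-dx$ has no $Q$-component. So in the quotient by $P\oplus dP$, the element $dr$ equals the $R$-component of $dr-dx$.
\end{proof}

We call the second summand of this differential the {\it correction}.
\bigbreak

Moves involving virtual crossings do not change the labelled cube, so consider a classical move. For a smoothing $T$ of the crossings in its disc, let $[T]$ be the span of the enhanced states that extend $T$. If $T$ has a small circle, write $[T]=[T]_{1}\oplus[T]_{X}$ according to the mark on that circle. Partial differentials at crossings outside the disc preserve all these summands.

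By conditions 1 and 3, a circle keeps its label when it absorbs or splits off a small circle. Hence:

\begin{itemize}
\item[$(*)$] The terms $1\otimes y\to y$ of $m$ and $y\to X\otimes y$ of $\Delta$, where the first factor is a small circle, belong to $\partial'$. They leave the marks and labels of all other circles unchanged.
\end{itemize}

\noindent In each case below, $\varphi$ is a direct sum of these identity maps.
\bigbreak

{\it The first move.} Let $T$ be the smoothing of the curl that has a small circle, and let $T'$ be the other one. If $T$ is the $A$-smoothing, take $(P,Q,R)=([T]_{1},[T'],[T]_{X})$; then $d_{P\to R}=0$. Otherwise take $(P,Q,R)=([T'],[T]_{X},[T]_{1})$; then $d_{R\to Q}=0$. In both cases the correction vanishes, and $R$ is the complex of the diagram without the curl.
\bigbreak

{\it The second move.} Order the two crossings so that $BA$ has the small circle. Take
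$$P=[AA]\oplus[BA]_{1},\qquad Q=[BA]_{X}\oplus[BB],\qquad R=[AB].$$
The map $\varphi^{-1}d_{R\to Q}$ lands in $[BA]_{1}$, from which no term leads to $R$. So the correction vanishes, and $R$ is the complex of the diagram without the two crossings. For both of these moves the labels agree by condition 2, and the shifts of $i$ and $j$ are the usual ones.
\bigbreak

{\it The third move.} Our argument ignores orientations, so it suffices to compare the braid tangles $\sigma_{1}\sigma_{2}\sigma_{1}$ and $\sigma_{2}\sigma_{1}\sigma_{2}$. The mirror move follows from this one and second moves. The $A$-smoothing of $\sigma_{k}$ is the identity tangle $I$, and its $B$-smoothing is the cap-and-cup tangle $U_{k}$. The smoothings of $\sigma_{1}\sigma_{2}\sigma_{1}$ are
$$\begin{array}{ccccc|ccc}
AAA&AAB&ABA&BBA&ABB&BAA&BAB&BBB\\
I&U_{1}&U_{2}&U_{1}U_{2}&U_{2}U_{1}&U_{1}&U_{1}\sqcup\bigcirc&U_{1}
\end{array}$$
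Let $R$ be the sum of the first five spaces, and take
$$P=[BAA]\oplus[BAB]_{1},\qquad Q=[BAB]_{X}\oplus[BBB].$$
No term leads from $[BAB]_{1}$ to $R$. So the correction consists of the single composite
$$[AAB]\longrightarrow[BAB]_{X}\stackrel{\varphi^{-1}}{\longrightarrow}[BAA]\longrightarrow[BBA],$$
whose first two maps are identities by $(*)$. The differential of $R$ therefore consists of the partial differentials outside the disc, together with all six arrows in
\begin{equation}
[I]\longrightarrow[U_{1}]\oplus[U_{2}]\longrightarrow[U_{1}U_{2}]\oplus[U_{2}U_{1}].
\label{five}
\end{equation}
Each arrow $[T]\to[T']$ is the $w$-preserving part of the map $m$, $\Delta$ or $0$ that reconnects the two arcs of $T$ which are not arcs of $T'$. This description is symmetric in the indices $1$ and $2$. So $\sigma_{2}\sigma_{1}\sigma_{2}$ reduces to the same complex, with the same labels by condition 2. This proves Theorem \ref{main}.\qed

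\section{Considerations on the multiple grading}
\label{multi}

This section is not used in the proof above. It shows why $\Mb$ must replace the multiple grading of \cite{DKM}. That grading is defined as a set, and is used as a set in \cite[Section 2.2]{KK}. The recovery of the arrow polynomial in \cite[Section 8]{DKM} requires the multiset $M$. One diagram, labelled by arrow numbers, refutes both readings.
\bigbreak

\noindent{\bf Example.} Let $\sigma$ be the positive crossing and $\tau$ the virtual crossing of two upward strands. Let $L$ be the closure of
$$b=\sigma\,\tau\,\sigma^{-1}\,\tau\,\sigma\,\tau\,\sigma\,\tau .$$
Number the classical crossings $1,2,3,4$ in order, and describe a state by the set $D$ of its disoriented smoothings. An edge of the cube removes $2$ from $D$, or adds one of $1,3,4$.

If $D\neq\emptyset$, there is one circle for each gap between cyclically consecutive elements of $D$. It has one cup and one cap, and their signs agree exactly when the gap contains an odd number of letters $\tau$. By (\ref{signed}), its arrow number is the length of the gap modulo $2$. We list the circles in order, starting from crossing $1$. Here are two faces of the cube, with $D$ written as a subscript:
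$$\begin{array}{ccc}
(1,0,1)_{124}&\to&(1,1)_{14}\\
\downarrow&&\downarrow\\
(1,1,1,1)_{1234}&\to&(0,1,1)_{134}
\end{array}
\qquad
\begin{array}{ccc}
(1,1,0)_{123}&\to&(1,1,1,1)_{1234}\\
\downarrow&&\downarrow\\
(0,0)_{13}&\to&(0,1,1)_{134}
\end{array}$$
In each face, the route through the upper right corner is non-zero for $\partial_{v}$:
\begin{align*}
X\otimes1\otimes X&\ \mapsto\ X\otimes X\ \mapsto\ X\otimes X\otimes X &&\mbox{(first face)},\\
1\otimes X\otimes1&\ \mapsto\ 1\otimes X\otimes\Delta(1)\ \mapsto\ X\otimes\Delta(1)&&\mbox{(second face)}.
\end{align*}
In the first face, this route preserves the multiset of non-zero labels and the other route does not. In the second face, this route preserves the set of non-zero labels and the other route does not. Under either reading, then, there is a face with one non-zero route and one deleted route. {\it So the map of \cite[Theorem 4]{DKM} does not have square zero.}
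\bigbreak

The same faces occur in the closure of $bb^{-1}\sigma$, which is a diagram of the unknot: give the additional crossings their oriented smoothings. The first face is the atom of \cite[Figure 12]{DKM}. There the labels $\{a,0\}$ are said to force $\{a,0,0\}$ in the state with three circles, but $\{a,a,a\}$ is also possible. The second face is a disconnected atom, a case taken there as obvious.

\begin{thm}
Label circles by arrow numbers, and let $\mu$ be any function on finite multisets of positive integers. Then $\partial_{(v,\mu(M))}$ has square zero for all diagrams if and only if $\mu(M)$ depends only on $\Mb$. In that case it equals $\partial'$.
\label{sharp}
\end{thm}

\begin{proof}
If $\mu(M)$ depends only on $\Mb$, apply the equality $\partial_{v}=\partial_{(v,\Mb)}$ of Theorem \ref{main}.

For the converse, fix $p\geq1$ and a multiset $N$. Close up the right strand of $\sigma\tau$ to get a tangle $Z_{+}$ with two ends, or the left strand to get $Z_{-}$. We keep the classical crossings of all such tangles disoriented. Then $Z_{\pm}$ is a single arc whose two cusps, read from the bottom end, have total sign $\pm2$.

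In $L$, replace the four letters $\tau$ by pairs of parallel strands, and insert $Z_{+}^{p},Z_{-}^{p},Z_{+}^{p},Z_{-}^{p}$ in the four left strands. For each $r\in N$, add a disjoint copy of the closure of $Z_{+}^{r}$. By (\ref{signed}), the two faces of the example reappear, with the label $p$ in place of $1$ and with extra circles labelled by $N$.

Let $\mu_{k}$ be the value of $\mu$ on $N$ with $k$ copies of $p$ added. In the first face the upper right route survives. So the other route must survive too, and $\mu_{4}=\mu_{2}$. Now the upper right route of the second face survives, which forces $\mu_{0}=\mu_{2}$. Thus adding two equal labels never changes $\mu$.
\end{proof}

\section{Integral coefficients and the dotted categorification}

We recall Manturov's integral complex. A generator is an enhanced state whose circles are ordered and directed. Transposing two circles changes its sign, and so does reversing a circle marked $X$. To apply $m$ or $\Delta$ at a crossing, drawn with both strands pointing up, one single end is used: the upper left one. The circles involved are directed inwards at this end, and alternately out and in at the others. They are placed at the front of the order, with the circle through the chosen end first. The $1\to1$ maps are zero. Manturov \cite{Man} proves that the sum $\partial$ of these maps satisfies $\partial^{2}=0$ over $\Z$.

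\begin{thm}
With these signs, Theorem \ref{main} holds with coefficients in any commutative ring.
\label{integral}
\end{thm}

\begin{proof}
Part 1 is unchanged. In Part 2 we must follow the signs. Call a sign {\it local} if it depends only on the picture in the disc of the move.

Suppose the rule above is applied with a different end. Moving the chosen end along an arc of the old smoothing reverses all three circles and exchanges the outputs of $\Delta$. Moving it along an arc of the new smoothing reverses all three circles and exchanges the inputs of $m$. Reversal preserves $m$ and negates $\Delta$. So $(m,\Delta)$ is unchanged in the first case and becomes $(-m,-\Delta)$ in the second. Hence the map that reconnects two given arcs in a given way is determined up to a local sign.

Write each small circle first in the order, with a fixed direction. Then the maps $(*)$ are identities up to local signs. The first move yields the required complex with its differential negated, which has the same homology. The second move needs no change.

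For the third move we obtain two copies of (\ref{five}) whose six arrows agree up to local signs. Multiply the last four summands by suitable signs, so that the two arrows leaving $[I]$ and the two leaving $[U_{1}]$ agree. The two remaining signs are local and do not depend on the labels. So we may compute them over $\Z$, with all labels zero, in any one diagram.

Take the closure of the braid followed by its inverse, which admits every orientation of the three strands. Smooth the inverse braid to $I$. Each path of length two in (\ref{five}) now merges three circles into one, and so is non-zero. Both squares of (\ref{five}) anticommute in both copies. Therefore the two remaining arrows agree as well.
\end{proof}

A {\it dotting} in the sense of \cite{AddGr,DKM} is an integer labelling with values in $\{0,1\}$, and its dotted grading is $g$. By the proof of Lemma \ref{edge}, each term of $\partial$ raises this grading by $0$ or $2$.

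\begin{thm}
Let $g_{1},\dots,g_{r}$ be dotted gradings, and take coefficients in any module over $\Z[\lambda_{1},\dots,\lambda_{r}]$. Multiply each term $s\to s'$ of $\partial$ by
$$\prod_{t}\lambda_{t}^{(g_{t}(s')-g_{t}(s))/2}.$$
The resulting map has square zero, and its homology is invariant.
\end{thm}

\begin{proof}
The product of the factors along a path depends only on its endpoints, so the square remains zero. The terms $(*)$ receive the factor $1$. So Part 2 and the sign argument above apply, with these factors in place of the projection.
\end{proof}

For $r=1$ this is the differential $\partial'+\lambda\partial''$ of \cite[Theorem 3]{DKM}, where $\partial''=\partial-\partial'$. When all $\lambda_{t}$ are zero it is the part of $\partial$ that preserves every $g_{t}$, and the reductions of Part 2 preserve these gradings. This covers all the assertions of that theorem.

\section{Applications}

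Label circles by arrow numbers, and let $H^{i,j,w}(K)$ be the homology of $\partial'$ over $\Z_{2}$ or $\Z$, before the shifts. For $w=\sum w_{p}e_{p}$ write $t^{w}=\prod t_{p}^{w_{p}}$.

\begin{thm}
The graded Euler characteristic of $H(K)$ determines $\langle K\rangle_{A}$. If $H^{i,j,w}(K)\neq0$, then every diagram equivalent to $K$ has at least $\sum_{p}p\,|w_{p}|$ virtual crossings.
\label{appl}
\end{thm}

\begin{proof}
Put $z_{0}=q+q^{-1}$ and $z_{p}=qt_{p}^{-1}+q^{-1}t_{p}$ for $p\geq1$. Summing over the marks gives
$$\sum_{i,j,w}(-1)^{i}q^{j}t^{w}\,\mbox{rank}\,H^{i,j,w}(K)=\sum_{S}(-q)^{\beta(S)}\prod_{c\in S}z_{n(c)} .$$
By (\ref{arrow}), this is $z_{0}A^{-n_{+}-n_{-}}\langle K\rangle_{A}$ under the substitution $A^{-2}=-q$, $K_{p}=z_{p}/z_{0}$. The substitution is injective, because $z_{1},z_{2},\dots$ are algebraically independent over ${\bf Q}(q)$.

If $H^{i,j,w}(K)\neq0$, then every equivalent diagram has an enhanced state of degree $w$. In that state $\sum_{c}n(c)\geq\sum_{p}p\,|w_{p}|$. By (N) and (\ref{signed}), a circle $c$ passes through virtual crossings at least $2n(c)$ times. Each virtual crossing accounts for two passages in all, and the bound follows.
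\end{proof}

The second assertion takes the place of \cite[Theorem 6]{DKM}. It contains the bound of \cite{DK}, which is the largest weight $\sum p\,a_{p}$ of a monomial $\prod K_{p}^{a_{p}}$ of $\langle K\rangle_{A}$. Indeed, a monomial of largest weight is the only one that contributes to $\prod t_{p}^{a_{p}}$ in the Euler characteristic.

\section{Open questions}

The calculations of the fully graded theory in \cite{KK} use the set version of the multiple grading. We have not repeated them, and it would be useful to know how their results change with the differential $\partial'$.
\bigbreak

Torsion classes count in Theorem \ref{appl}. Is there a virtual knot for which they give a better bound on the virtual crossing number than the free part of the homology does?

\begin{thebibliography}{99}

\bibitem{APS} M. M. Asaeda, J. H. Przytycki, A. S. Sikora, Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces, {\it Algebr. Geom. Topol.} 4 (2004), 1177--1210.

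\bibitem{BN} D. Bar-Natan, On Khovanov's categorification of the Jones polynomial, {\it Algebr. Geom. Topol.} 2 (2002), 337--370.

\bibitem{Fast} D. Bar-Natan, Fast Khovanov homology computations, {\it J. Knot Theory Ramifications} 16 (2007), 243--255.

\bibitem{DK} H. A. Dye, L. H. Kauffman, Virtual crossing number and the arrow polynomial, {\it J. Knot Theory Ramifications} 18 (2009), 1335--1357.

\bibitem{DKM} H. A. Dye, L. H. Kauffman, V. O. Manturov, On two categorifications of the arrow polynomial for virtual knots, in {\it The Mathematics of Knots}, Contrib. Math. Comput. Sci. 1 (2011), 95--124. Statements and numbering are taken from arXiv:0906.3408.

\bibitem{KK} A. Kaestner, L. H. Kauffman, Parity, skein polynomials and categorification, arXiv:1110.4911.

\bibitem{Ka} L. H. Kauffman, An extended bracket polynomial for virtual knots and links, {\it J. Knot Theory Ramifications} 18 (2009), 1369--1422.

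\bibitem{Kh} M. Khovanov, A categorification of the Jones polynomial, {\it Duke Math. J.} 101 (2000), 359--426.

\bibitem{LXZ} Z. Li, Y. Xie, B. Zhang, Instanton homology and knot detection on thickened surfaces, arXiv:2208.13963.

\bibitem{Man} V. O. Manturov, Khovanov homology for virtual knots with arbitrary coefficients, {\it J. Knot Theory Ramifications} 16 (2007), 345--377; arXiv:math/0601152.

\bibitem{AddGr} V. O. Manturov, Additional gradings in Khovanov homology, arXiv:0710.3741.

\bibitem{MN} V. O. Manturov, I. M. Nikonov, Homotopical Khovanov homology, arXiv:1501.04805.

\bibitem{Mil} K. A. Miller, The homological arrow polynomial for virtual links, arXiv:2207.02427.

\bibitem{Miy} Y. Miyazawa, A multi-variable polynomial invariant for virtual knots and links, {\it J. Knot Theory Ramifications} 17 (2008), 1311--1326.

\bibitem{Ro} L. P. Roberts, On knot Floer homology in double branched covers, {\it Geom. Topol.} 17 (2013), 413--467.

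\bibitem{Wi} Z. Winkeler, Khovanov homology for links in thickened multipunctured disks, arXiv:2106.03834.

\end{thebibliography}

\end{document}
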